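\documentclass[12pt]{article}
\usepackage{amssymb, amsmath}
\newcommand{\re}[1]{\mbox{\rm(\ref{#1})}}
\newcommand{\prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{{\cal B}}

\def\endpf{\hfill $\Box$ \vskip0.5cm}
\def\proof{\noindent{\it Proof.\ }}

\newtheorem{theorem}{\large Theorem}
\newtheorem{proposition}[theorem]{\large Proposition}
\newtheorem{corollary}[theorem]{\large Corollary}
\newtheorem{lemma}[theorem]{\large Lemma}

\begin{document}

\title{A short proof of the characterization of Ewens-Pitman partitions by deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Gnedin, Haulk and Pitman proved that, under a regularity condition, the extended Ewens-Pitman family consists of exactly those partition structures with the following property: when the type of a randomly chosen individual is deleted from a sample, the law of the partition of the survivors depends only on their number. We give a short proof of this theorem. The deletion property implies that the chance for the next individual to join a given type depends only on the size of that type and the size of the sample. Two interchanges of consecutive individuals show that this chance is a ratio of two arithmetic progressions with a common difference, which is the Chinese restaurant rule. Beyond the basic formalism of exchangeable partitions, the only result used is de Finetti's theorem for zeros and ones.
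\end{abstract}

\tableofcontents

\section{Introduction}

Partition structures were defined by Kingman \cite{KingmanRep} to describe, consistently as $n$ varies, how a sample of $n$ individuals divides into types. In \cite{KingmanGen} he showed that, among the structures which give positive probability to every partition, those of the Ewens sampling formula are singled out by the effect of deletion:
\begin{quote}
pick a member of the sample at random and remove its entire type; if $r>0$ individuals survive, their partition has the law of a fresh sample of size $r$.
\end{quote}
Pitman \cite{PitmanEPE} extended the Ewens formula to a two-parameter family. He conjectured that this family is characterized by the weaker requirement that the survivors follow {\em some} law depending only on $r$. The conjecture was proved by Gnedin, Haulk and Pitman \cite{GHP}, and their result is Theorem \ref{main} below. The purpose of this paper is to give a simpler proof.

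The argument of \cite{GHP} begins with a factorization of the partition probabilities, developed there within the theory of partially exchangeable partitions. Iterating the factorization and using symmetry leads to a nonlinear recursion among four consecutive moments associated with the frequency of the first type. Two substitutions linearize the recursion, the moments identify the law of that frequency as beta or degenerate, and the partition probabilities are then rebuilt from this law. The key step \cite[Lemma 10]{GHP} simplifies an earlier lemma of Pitman \cite{PitmanISBP}. A second argument in \cite{GHP}, phrased in terms of frequencies, depends on the same step. We know of no other proofs.

We keep the factorization, which follows directly from the definitions, and replace what comes after it. The factorization shows that individual $n+1$ joins a given type of size $m$ with a probability $f(n,m)$ depending on nothing else. Interchanging two arrivals which join different types gives $f(n,m)=u_m/v_n$ for $m<n$. Interchanging an arrival which joins a given type with one which does not gives
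$$
v_{n+1}-v_n=u_{m+1}-u_m .
$$
So $u$ and $v$ are arithmetic progressions, and the two-parameter formula can be read off. There is no nonlinear recursion to solve and no distribution to recognize from its moments.

These ideas have a history in the study of prediction rules. The requirement that $f$ depend only on $n$ and $m$ is a form of Johnson's sufficientness postulate \cite{Johnson,Zabell82}. Zabell \cite{Zabell97} characterized the two-parameter family by this postulate together with a second one, that the chance of a new type depends only on $n$ and the number of types seen; see \cite{BBFT} for a survey. Our proof does not need the second postulate. Interchange identities are a standard expression of exchangeability, used for two-color urns by Hill, Lane and Sudderth \cite{HLS} and for partitions by Lee, Quintana, M\"uller and Trippa \cite[Lemma 1]{LQMT}. Arithmetic progressions are forced in a similar way, under assumptions of product or proportional form, in Kerov \cite{Kerov}, Gnedin and Pitman \cite[Lemma 2]{GP} and \cite[Corollary 1]{LQMT}. None of these characterizations is invoked below.

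Section \ref{sec:structures} sets up notation and states the theorem, and Sections \ref{sec:deletion} and \ref{sec:rule} prove it. The last section recovers the list of exceptional cases found in \cite{GHP}.

\section{Partition Structures}\label{sec:structures}

We use the standard formalism of \cite{KingmanCoal,PitmanEPE}. Think of a random partition $\pi_n$ of the integer $n$ as a coloring of $n$ balls, of which only the sizes of the color classes are recorded. The sequence $(\pi_n)$ is a {\em partition structure} if, for each $n\ge 2$, discarding a uniformly chosen ball from $\pi_n$ leaves a copy of $\pi_{n-1}$.

Arranging the balls of $\pi_n$ in uniformly random order produces a random partition $\Pi_n$ of $[n]:=\{1,\ldots,n\}$ which is {\em exchangeable}: its law is unchanged by permutations of $[n]$. The laws of $\pi_n$ and $\Pi_n$ determine each other. The probability that $\Pi_n$ equals a specified partition with block sizes $\lambda_1,\ldots,\lambda_k$ is a symmetric function $p(\lambda)$ of the {\em composition} $\lambda=(\lambda_1,\ldots,\lambda_k)$ of $n$, called the {\em exchangeable partition probability function} (EPPF). For a partition structure, the $\Pi_n$ can be realized as the restrictions of one exchangeable partition $\Pi$ of $\N$. Then $p(1)=1$, and $p$ obeys the {\em addition rule}
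\begin{equation}\label{add}
p(\lambda)=p(\lambda,1)+\sum_{j=1}^k p(\lambda^{(j)}),
\end{equation}
where $\lambda^{(j)}$ is $\lambda$ with its $j$th part increased by one, and $(\lambda,1)$ is $\lambda$ with a part $1$ appended. Throughout, $n$ is the sum of the parts of $\lambda$ and $k$ is their number.

\paragraph{The two-parameter family}
Write $(x)_j:=x(x+1)\cdots(x+j-1)$. The {\em extended two-parameter family} consists of the EPPFs
\begin{equation}\label{twopar}
p_{\alpha,\theta}(\lambda):=\frac{\prod_{i=1}^{k-1}(\theta+i\alpha)}{(\theta+1)_{n-1}}\prod_{j=1}^k(1-\alpha)_{\lambda_j-1}
\end{equation}
with
\begin{equation}\label{range}
0\le\alpha<1,\ \theta>-\alpha,\qquad\mbox{or}\qquad \alpha<0,\ \theta=-M\alpha\ \mbox{ for some } M\in\N,
\end{equation}
together with the EPPFs of sampling from $M\in\N$ equally likely colors,
\begin{equation}\label{coupon}
p_M(\lambda):=\frac{\prod_{i=1}^{k-1}(M-i)}{M^{n-1}} .
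\end{equation}
By induction on $n$ from $p(1)=1$, formula \re{twopar} is equivalent to the {\em Chinese restaurant rule} \cite{PitmanEPE}
\begin{equation}\label{crp}
p(\lambda^{(j)})=\frac{\lambda_j-\alpha}{n+\theta}\,p(\lambda),\qquad
p(\lambda,1)=\frac{\theta+k\alpha}{n+\theta}\,p(\lambda),
\end{equation}
and \re{coupon} is equivalent to the same rule with the factors $1/M$ and $(M-k)/M$. In each case the $k+1$ factors sum to one, which verifies \re{add}.

\paragraph{Characterization by deletion}
Say that $(\pi_n)$ has the {\em deletion property} if there are random partitions $\pi'_1,\pi'_2,\ldots$ of the integers $1,2,\ldots$ such that the following holds:
\begin{quote}
choose a ball of $\pi_n$ uniformly and independently, and delete all balls of its color; then for all $1\le m<n$, conditionally on exactly $m$ balls being deleted, the remaining balls are colored according to $\pi'_{n-m}$.
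\end{quote}
Nothing is required when the conditioning event is null, and $(\pi'_r)$ is not assumed to be a partition structure. The {\em regularity condition} of \cite{GHP} is
\begin{equation}\label{reg}
p(2,2,1)>0\qquad\mbox{and}\qquad \lim_{n\to\infty}p(n)=0 .
\end{equation}

\begin{theorem}\label{main}{\rm (Gnedin, Haulk and Pitman \cite[Theorem 3]{GHP})}
A partition structure whose EPPF $p$ satisfies \re{reg} has the deletion property if and only if it belongs to the extended two-parameter family. If $p=p_{\alpha,\theta}$ then $(\pi'_r)$ has EPPF $p_{\alpha,\theta+\alpha}$, and if $p=p_M$ then $(\pi'_r)$ has EPPF $p_{M-1}$.
\end{theorem}

The proof also yields a version of Zabell's characterization with no postulate about new colors.

\begin{corollary}\label{suff}
An EPPF $p$ satisfying \re{reg} belongs to the extended two-parameter family if and only if there is a function $g$ such that $p(\lambda^{(j)})=g(n,\lambda_j)\,p(\lambda)$ for all $\lambda$ and all $1\le j\le k$.
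\end{corollary}

\section{Deletion and Prediction}\label{sec:deletion}

Let $\B_1$ be the block of $\Pi$ which contains $1$. As in \cite{GHP}, put
$$
q(n:m):=\prob(\B_1\cap[n]=[m])\qquad(1\le m\le n).
$$
The following restatement of the deletion property is the factorization used in \cite[Lemma 8]{GHP}. We include its proof.

\begin{lemma}\label{factorlemma}
For each $r$, let $p'$ on compositions of $r$ be the EPPF of $\pi'_r$. The deletion property holds with $(\pi'_r)$ if and only if, for some function $h$,
\begin{equation}\label{factor}
p(m,\mu)=h(n,m)\,p'(\mu)
\end{equation}
for all $1\le m<n$ and all compositions $\mu$ of $n-m$. In that case $h(n,m)=q(n:m)$.
\end{lemma}

\proof
Summing \re{factor} over the partitions of $[n]\setminus[m]$ forces $h(n,m)=q(n:m)$. If $q(n:m)=0$, then $p(m,\mu)=0$ and neither condition requires anything. Otherwise, given $\B_1\cap[n]=[m]$, the partition of $[n]\setminus[m]$ is exchangeable with EPPF $p(m,\cdot)/q(n:m)$. So \re{factor} says that its block sizes are conditionally distributed as $\pi'_{n-m}$. By exchangeability, the sizes of the other blocks have the same law given $\B_1\cap[n]=[m]$ as given $|\B_1\cap[n]|=m$. Since the balls are in uniformly random order, the ball in place $1$ can serve as the chosen ball.
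\endpf

By \re{add}, increasing a part or appending a part cannot increase $p$. So \re{reg} implies
\begin{equation}\label{weak}
p(2,1)>0,\qquad p(1,1,1)>0,\qquad \lim_{n\to\infty}p(n)=0,
\end{equation}
and also $p(1,1)>0$. Until the end of Section \ref{sec:rule} we assume only \re{weak}.

De Finetti's theorem \cite[Section VII.4]{Feller} states that for an infinite exchangeable sequence of zeros and ones there is a random variable $W\in[0,1]$ such that each initial pattern of $i$ ones and $j$ zeros has probability $\E[W^i(1-W)^j]$. Applied to the indicators of the events $\{i\in\B_1\}$, $i\ge2$, it gives
\begin{equation}\label{moments}
q(n:m)=\E\left[W^{m-1}(1-W)^{n-m}\right].
\end{equation}
Since $q(3:2)=p(2,1)>0$, we have $\prob(0<W<1)>0$, so every $q(n:m)$ is positive. We may therefore define, for $1\le m\le n$,
\begin{equation}\label{fdef}
f(n,m):=\frac{q(n+1:m+1)}{q(n:m)}>0,\qquad\mbox{so that}\qquad 1-f(n,m)=\frac{q(n+1:m)}{q(n:m)} .
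\end{equation}

\begin{lemma}\label{predlemma}
The deletion property implies the prediction rule
\begin{equation}\label{pred}
p(\lambda^{(j)})=f(n,\lambda_j)\,p(\lambda)\qquad\mbox{for all $\lambda$ and all } 1\le j\le k .
\end{equation}
\end{lemma}

\proof
By symmetry take $j=1$. For $k=1$ this is the definition of $f(n,n)$, because $q(n:n)=p(n)$. For $\lambda=(m,\mu)$ with $k\ge2$, two applications of \re{factor} give
$$
p(m+1,\mu)=q(n+1:m+1)\,p'(\mu)=f(n,m)\,q(n:m)\,p'(\mu)=f(n,m)\,p(m,\mu).
$$
\endpf

\section{The Prediction Rule}\label{sec:rule}

The next lemma is the heart of the proof.

\begin{lemma}\label{linear}
If $p$ satisfies \re{weak} and \re{pred}, then there are constants $c>0$ and $d\ge0$ such that
\begin{equation}\label{ratio}
f(n,m)=\frac{1+(m-1)d}{1+c+(n-1)d}\qquad(1\le m\le n).
\end{equation}
\end{lemma}

\proof
{\em First interchange.} Let $1\le m<n$ and $\lambda=(m,1,n-m-1)$, omitting the last part if it is zero. This composition arises from $(1,1)$ or $(1,1,1)$ by increasing parts, so $p(\lambda)>0$ by \re{pred}. Now increase each of the first two parts of $\lambda$ by one. Applying \re{pred} in the two possible orders and cancelling $p(\lambda)$ gives
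$$
f(n,m)\,f(n+1,1)=f(n,1)\,f(n+1,m).
$$
Thus $u_m:=f(n,m)/f(n,1)$ is the same for all $n>m$. With $v_n:=1/f(n,1)$ for $n\ge2$, we have
\begin{equation}\label{uv}
f(n,m)=u_m/v_n\qquad(1\le m<n).
\end{equation}

{\em Second interchange.} Exactly one of the next two balls may join $\B_1$, in either of two equally likely ways:
$$
f(n,m)\,\bigl(1-f(n+1,m+1)\bigr)=\bigl(1-f(n,m)\bigr)\,f(n+1,m).
$$
Indeed, by \re{fdef} both sides equal $q(n+2:m+1)/q(n:m)$. For $m<n$, substitute \re{uv} and multiply by $v_nv_{n+1}/u_m$ to get $v_{n+1}-u_{m+1}=v_n-u_m$, that is
$$
v_{n+1}-v_n=u_{m+1}-u_m\qquad(1\le m<n).
$$
Taking $m=1$, and then $n=m+1$, shows that all these differences have one value $d$. Since $u_1=1$, there is a constant $c$ such that
$$
u_m=1+(m-1)d,\qquad v_n=u_n+c ,
$$
and $d\ge0$ because every $u_m$ is positive. This is \re{ratio} for $m<n$. Set $v_1:=u_1+c$.

{\em The case $m=n$.} For $n\ge1$, \re{pred} and \re{uv} give
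$$
v_{n+1}\,p(n+1,1)=u_n\,p(n,1)=v_n\,p(n,1)-c\,p(n,1).
$$
As $p(n,1)=p(n)-p(n+1)$, this says that $v_n\,p(n,1)-c\,p(n)$ does not depend on $n$. Its limit is zero, because $p(n)\to0$, $v_n=O(n)$, and
$$
n\,p(n,1)=\E\left[nW^{n-1}(1-W)\right]\to0
$$
by bounded convergence. Hence $v_n\,p(n,1)=c\,p(n)$, or equivalently $v_n\,p(n+1)=u_n\,p(n)$. This is \re{ratio} for $m=n$. For $n=1$ it reads $1+c=1/p(2)$, so $c>0$ because $p(2)=1-p(1,1)<1$.
\endpf

\paragraph{Proof of Theorem \ref{main}}
Suppose the deletion property holds. Then so do \re{pred} and \re{ratio}.

If $d>0$, put $\alpha:=1-1/d$ and $\theta:=(1+c)/d-1$. Then $\alpha<1$, $\theta+\alpha=c/d>0$, and $f(n,m)=(m-\alpha)/(n+\theta)$. So \re{pred} is the first half of \re{crp}, and the second half follows from \re{add}. Hence $p$ is given by \re{twopar}. If $\alpha<0$, the numbers $\theta+i\alpha$, $i\ge1$, start positive and decrease to $-\infty$. One of them must vanish, or else the first negative one would make some $p(1,\ldots,1)$ negative. Thus $(\alpha,\theta)$ lies in the range \re{range}.

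If $d=0$, then $f(n,m)=1/M$ with $M:=1+c>1$. In the same way $p$ is given by \re{coupon}, and one of the numbers $M-i$ must vanish, so $M\in\N$.

Conversely, let $p$ belong to the family. The parameter $M$, when present, is at least $2$, since $p(1,1)>0$. For a composition $\mu$ of $n-m\ge1$, inspection of \re{twopar} and \re{coupon} gives
\begin{align*}
p_{\alpha,\theta}(m,\mu)&=\frac{(1-\alpha)_{m-1}(\theta+\alpha)_{n-m}}{(\theta+1)_{n-1}}\;p_{\alpha,\theta+\alpha}(\mu),\\
p_M(m,\mu)&=\frac{(M-1)^{n-m}}{M^{n-1}}\;p_{M-1}(\mu).
\end{align*}
Here $p_{\alpha,\theta+\alpha}$ and $p_{M-1}$ are again members of the family. Lemma \ref{factorlemma} now gives the deletion property, with $(\pi'_r)$ as stated.
\endpf

\paragraph{Proof of Corollary \ref{suff}}
Summing $p(m+1,\mu)=g(n,m)\,p(m,\mu)$ over the partitions of $[n]\setminus[m]$ gives $q(n+1:m+1)=g(n,m)\,q(n:m)$. So $g=f$ and \re{pred} holds, which is all that the preceding proof took from the deletion property. The converse is the Chinese restaurant rule.
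\endpf

\section{Dropping the regularity condition}\label{sec:irregular}

Because only \re{weak} was used, the classification in \cite[Section 5]{GHP} follows with little more work. Write $\mathbf 1$ for the partition of $\N$ with one block, and $\mathbf 0$ for the partition into singletons.

\begin{proposition}
An exchangeable partition $\Pi$ of $\N$ has the deletion property if and only if its law is a mixture of $\mathbf 1$ and one of the following: a member of the extended two-parameter family, an exchangeable partition with at most two blocks, or $\mathbf 0$.
\end{proposition}

\proof
Condition \re{factor} involves only compositions with at least two parts, and is preserved when $p$ is multiplied by a constant on these. So the deletion property is preserved by mixing with $\mathbf 1$, and by conditioning on $\Pi\ne\mathbf 1$ when this event has positive probability.

A partition with at most two blocks has the property with $\pi'_r=(r)$, and $\mathbf 0$ has it with $\pi'_r=(1,\ldots,1)$. Members of the family with more than two blocks satisfy \re{weak} and were treated in Section \ref{sec:rule}.

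For the converse, there is nothing to prove if $\Pi=\mathbf 1$ almost surely. Otherwise we may condition on $\Pi\ne\mathbf 1$, and so assume $\lim_n p(n)=\prob(\Pi=\mathbf 1)=0$. If $p(1,1,1)=0$, there are almost surely at most two blocks. If $p(2,1)=0$, then almost surely a block with more than one element is the only block, so $\Pi=\mathbf 0$. In the remaining case \re{weak} holds, and Section \ref{sec:rule} shows that $\Pi$ belongs to the extended two-parameter family.
\endpf

\begin{thebibliography}{99}

\bibitem{BBFT}
S.~Bacallado, M.~Battiston, S.~Favaro and L.~Trippa.
Sufficientness postulates for Gibbs-type priors and hierarchical generalizations.
{\em Statist. Sci.} 32 (2017), 487--500.

\bibitem{Feller}
W.~Feller.
{\em An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed.
Wiley, 1971.

\bibitem{GHP}
A.~Gnedin, C.~Haulk and J.~Pitman.
Characterizations of exchangeable partitions and random discrete distributions by deletion properties.
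In {\em Probability and Mathematical Genetics}, London Math. Soc. Lecture Note Ser. 378, Cambridge Univ. Press, 2010.
Statement and section numbers refer to arXiv:0909.3642.

\bibitem{GP}
A.~Gnedin and J.~Pitman.
Exchangeable Gibbs partitions and Stirling triangles.
{\em J. Math. Sci.} 138 (2006), 5674--5685. arXiv:math/0412494.

\bibitem{HLS}
B.~M. Hill, D.~Lane and W.~Sudderth.
Exchangeable urn processes.
{\em Ann. Probab.} 15 (1987), 1586--1592.

\bibitem{Johnson}
W.~E. Johnson.
Probability: the deductive and inductive problems.
{\em Mind} 41 (1932), 409--423.

\bibitem{Kerov}
S.~Kerov.
Coherent random allocations, and the Ewens-Pitman formula.
{\em J. Math. Sci.} 138 (2006), 5699--5710.

\bibitem{KingmanGen}
J.~F.~C. Kingman.
Random partitions in population genetics.
{\em Proc. Roy. Soc. London Ser. A} 361 (1978), 1--20.

\bibitem{KingmanRep}
J.~F.~C. Kingman.
The representation of partition structures.
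{\em J. London Math. Soc. (2)} 18 (1978), 374--380.

\bibitem{KingmanCoal}
J.~F.~C. Kingman.
The coalescent.
{\em Stochastic Process. Appl.} 13 (1982), 235--248.

\bibitem{LQMT}
J.~Lee, F.~A. Quintana, P.~M\"uller and L.~Trippa.
Defining predictive probability functions for species sampling models.
{\em Statist. Sci.} 28 (2013), 209--222. arXiv:1306.2503.

\bibitem{PitmanEPE}
J.~Pitman.
Exchangeable and partially exchangeable random partitions.
{\em Probab. Theory Related Fields} 102 (1995), 145--158.

\bibitem{PitmanISBP}
J.~Pitman.
Random discrete distributions invariant under size-biased permutation.
{\em Adv. in Appl. Probab.} 28 (1996), 525--539.

\bibitem{Zabell82}
S.~L. Zabell.
W.~E. Johnson's ``sufficientness'' postulate.
{\em Ann. Statist.} 10 (1982), 1090--1099.

\bibitem{Zabell97}
S.~L. Zabell.
The continuum of inductive methods revisited.
In J.~Earman and J.~D. Norton (eds.), {\em The Cosmos of Science}, Univ. of Pittsburgh Press, 1997, 351--385.

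\end{thebibliography}

\end{document}
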